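# The Limits of Approximate Bisimulation Minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximate probabilistic bisimulations are meant to shrink labeled Markov chains (LMCs) further than exact bisimulation can. We show that no efficient algorithm can guarantee a near-optimal reduction unless P = NP, even if it may greatly exceed the given tolerance. For every $\varepsilon>0$ there is a $\gamma>0$ for which the following task is NP-hard: given an LMC with $n$ states that has an $\varepsilon$-quotient with $k$ states, find *any* LMC with at most $n^\gamma k$ states that is $\frac1{10}$-bisimilar to it. The same holds for weak and branching bisimilarity. For algorithms that output quotients, we determine the achievable tolerance up to a constant factor. We also show that weak $\varepsilon$-bisimilarity is coNP-complete.

## 1 Introduction

The number of states is often the limiting factor in model checking a labeled Markov chain (LMC) [2]. A standard remedy is to check a smaller model that behaves like the given one. For probabilistic bisimulation [11], partition refinement finds the quotient in polynomial time. This quotient is fragile, however: a tiny change in the transition probabilities can split its classes.

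Approximate bisimulations address this by allowing a tolerance $\varepsilon$. The best known is $\varepsilon$-bisimilarity $\sim_\varepsilon$ [5], which bounds differences in the probabilities of finite-horizon properties [3]. Spork, Baier, Katoen, Piribauer and Quatmann [14] compare it with transitive, perturbed, weak and branching variants. They propose the transitive notions for building quotients, and leave the potential of these notions as abstraction techniques to future work.

The underlying optimization problem goes back at least to Dean, Givan and Leach [4]. Even-Dar and Mansour [6] showed that finding a smallest approximate quotient of a Markov decision process is NP-hard, and gave an algorithm that compensates by increasing the tolerance. Kiefer and Tang [10] proved NP-completeness for the $\varepsilon$-quotients of LMCs. Their algorithms come with a bound on the tolerance, and the size of the output is evaluated experimentally. Bacci et al. [1] study the analogous problem for the bisimilarity distance.

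These hardness results concern the exact optimum. A user would be content with much less: the output could be considerably larger than the optimum, have a much larger tolerance, and need not be a quotient. We prove that the problem remains NP-hard when all three concessions are made at once. Table 1 gives an overview.

**Table 1.** Reducing an LMC with $n$ states that has an $\varepsilon$-quotient with $k$ states.

| Output | Tolerance | States | Complexity |
|---|---|---|---|
| quotient | $\varepsilon$ | $k$ | NP-hard [10] |
| quotient | $2k\varepsilon$ | $k$ | polynomial (Proposition 3.1, after [6]) |
| quotient | below $k\varepsilon/3$ | below $n^{1-\gamma}$, for every $\gamma>0$ | NP-hard (Theorem 3.2) |
| any LMC | below $1/8$, however small $\varepsilon$ is | $n^\gamma k$, for some $\gamma>0$ | NP-hard (Theorem 4.1) |

**Main Contributions.**

1. We locate the threshold for quotienting up to a constant factor. The optimal number $k$ of classes is attainable with tolerance $2k\varepsilon$. Below tolerance $k\varepsilon/3$, it is NP-hard to do substantially better than leaving the LMC unchanged (Theorem 3.2).
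2. Our main result rules out arbitrary abstractions (Theorem 4.1). The input is promised to have a small quotient in the strictest sense of [14]. The output may be any LMC related to it by $\delta$-bisimilarity or its transitive, perturbed, weak or branching variant, for any $\delta<1/8$. Approximating the size within a polynomial factor is still NP-hard.
3. We prove that weak $\varepsilon$-bisimilarity is coNP-complete (Theorem 5.1), which answers a question left open in [14].

**Structure.** Section 2 fixes notation. Section 3 treats quotients, Section 4 arbitrary abstractions, and Section 5 weak $\varepsilon$-bisimilarity. Section 6 concludes. Proofs omitted from the main text are in the appendix.

## 2 Preliminaries

**Labeled Markov chains.** An LMC $\mathcal M=(S,P,s_{init},l)$ has a finite state set $S$, transition distributions $P(s)$, an initial state and a labeling $l\colon S\to2^{AP}$. Input probabilities are rational. We write $|\mathcal M|=|S|$, and $L(s)$ for the set of states with label $l(s)$. The LMC is *stutter-free* if $P(s)(L(s))=0$ for all $s$. The probability to reach $A$ from $s$, passing only through $B$ beforehand, is $\Pr_s(B\,\mathsf U\,A)$.

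**Approximate bisimulations.** We use the definitions of [14]. Let $R$ be a reflexive and symmetric relation that only relates equally labeled states, and let $R(A)$ be the image of $A$ under $R$. The following conditions range over all $(s,t)\in R$.

- $R$ is an *$\varepsilon$-bisimulation* if $P(s)(A)\le P(t)(R(A))+\varepsilon$ for all $A\subseteq S$.
- $R$ is a *weak $\varepsilon$-bisimulation* if $\Pr_s(L(s)\,\mathsf U\,A)\le\Pr_t(L(t)\,\mathsf U\,R(A))+\varepsilon$ for all $A\subseteq S$.
- $R$ is a *branching $\varepsilon$-bisimulation* if it is an equivalence and $|\Pr_s([s]_R\,\mathsf U\,A)-\Pr_t([t]_R\,\mathsf U\,A)|\le\varepsilon$ for all unions $A$ of classes.
- $R$ is an *$\varepsilon$-perturbed bisimulation* if it is an equivalence that becomes an exact probabilistic bisimulation after changing each $P(s)$ by at most $\varepsilon$ in $L_1$-distance.

The unions of these relations are denoted $\sim_\varepsilon$, $\approx^w_\varepsilon$, $\approx^b_\varepsilon$ and $\simeq_\varepsilon$. The union of the transitive $\varepsilon$-bisimulations is $\sim^*_\varepsilon$. Two LMCs are related if their initial states are related in the disjoint union $\mathcal M\oplus\mathcal N$.

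We use three facts from [14].

- An equivalence that respects labels is an $\varepsilon$-bisimulation iff $|P(s)(A)-P(t)(A)|\le\varepsilon$ for all related $s,t$ and all unions $A$ of classes.
- Every $\varepsilon$-perturbed bisimulation is a transitive $\varepsilon$-bisimulation.
- On stutter-free LMCs, transitive and branching $\varepsilon$-bisimulations coincide.

**Minimization.** We consider three optima.

- $q_\varepsilon(\mathcal M)$ is the least number of classes of an $\varepsilon$-perturbed bisimulation. This is the least size of an $\varepsilon$-quotient in the sense of [10].
- $q^*_\varepsilon(\mathcal M)$ is the least number of classes of a transitive $\varepsilon$-bisimulation.
- $a_\varepsilon(\mathcal M)$ is the least size of an LMC $\mathcal N$ with $\mathcal M\sim_\varepsilon\mathcal N$, $\mathcal M\approx^w_\varepsilon\mathcal N$ or $\mathcal M\approx^b_\varepsilon\mathcal N$.

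The last also covers $\simeq_\varepsilon$ and $\sim^*_\varepsilon$, since both imply $\sim_\varepsilon$. Collapsing classes shows $a_\varepsilon\le q^*_\varepsilon\le q_\varepsilon$. In all reductions we assume that the instance is larger than a suitable constant.

## 3 Minimization by Quotienting

We begin with what can be done efficiently. The next proposition is a version for LMCs of the approach of [6].

**Proposition 3.1.** *Given $\mathcal M$ and $\varepsilon$, one can compute in polynomial time a transitive $(2k-1)\varepsilon$-bisimulation with at most $k=q^*_\varepsilon(\mathcal M)$ classes.*

The algorithm keeps two states together whenever a chain of $\varepsilon$-close states connects them. The ends of such a chain can be far apart [10, 14], so the loss of a factor $k$ may look like a defect of this particular method. It is in fact unavoidable.

**Theorem 3.2.** *For every $\gamma>0$ it is NP-hard to distinguish the following cases, given a stutter-free LMC $\mathcal M$ with $n$ states, an integer $k\le n^\gamma$ and a tolerance $\varepsilon$:*

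1. *$q_\varepsilon(\mathcal M)\le k$;*
2. *$q^*_\delta(\mathcal M)\ge n^{1-\gamma}$ for every $\delta<k\varepsilon/3$.*

*This holds for a fixed set $AP$, and with $\varepsilon=k^{-c}$ for any fixed integer $c\ge1$.*

In the second case the same lower bound holds for perturbed and branching $\delta$-bisimulations.

We reduce from graph coloring, as is traditional for incompletely specified automata [13]. The difficulty is that merging adjacent vertices must cause a large error, although the two vertices behave almost identically.

Let the graph have $N$ vertices and edges $e_1,\dots,e_m$, where edge $e$ has endpoints $u_e,v_e$. Put $h_e(u_e)=0$, $h_e(v_e)=2$, and $h_e(w)=1$ for all other vertices $w$. Fix an integer $r\ge\max\{8,5/\gamma\}$, and let $\ell=2N^4$, $k=3\ell$ and $\varepsilon=k^{-c}$.

The LMC $\mathcal M_0$ has absorbing states $f,g,\bot$, an initial state that moves uniformly to all other states, and three further kinds of states:

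- A *counter* $C(e,w,j)$, for $0\le j\le\ell$, moves to $C(e,w,\min\{j+2,\ell\})$ with probability $\frac12$, to $g$ with probability $j\varepsilon$, and to $f$ otherwise.
- A *probe* $D(w,i)$, for $1\le i\le2m$, moves to $D(w,i+1)$ with probability $\frac12$, where $D(w,2m+1)=\bot$. Otherwise it moves to $C(e_a,w,0)$ if $i=2a-1$, and to $C(e_a,w,h_{e_a}(w))$ if $i=2a$.
- A *list* $F(w_1,\dots,w_i)$ of $1\le i\le r$ vertices moves to $D(w_1,1)$ and to $F(w_2,\dots,w_i)$ with probability $\frac12$ each, where $F()=\bot$.

Each kind has one label, and the four special states have labels of their own. To obtain the stutter-free LMC $\mathcal M$, we subdivide steps as in [14]. Each state $s$ first moves to a copy $s'$ with a primed label, and $s'$ has the former distribution of $s$.

A proper coloring requires merging only pairs of neighboring counter values. Merging the two endpoints of an edge instead forces, by transitivity, the values $0,2,4,\dots,\ell$ into a single class. The lists raise the number of colors to the $r$-th power.

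**Example 3.3.** Whatever the graph, $\mathcal M$ is $\varepsilon$-bisimilar to an LMC with at most $k$ states. To see this, forget all vertices and edges, and let every even-numbered probe move to counter value $1$. Relate counters whose values differ by at most $1$. This relation is not transitive, and the difference between related values never grows.

Theorem 3.2 therefore says nothing about algorithms that may output something other than a quotient.

## 4 Minimization by Arbitrary Abstractions

**Theorem 4.1.** *For every $\varepsilon\in(0,1]$ there is a $\gamma>0$ such that, for every $\delta<1/8$, it is NP-hard to distinguish the following cases, given a stutter-free LMC $\mathcal M$ with $n$ states and an integer $k$:*

1. *$q_\varepsilon(\mathcal M)\le k$;*
2. *$a_\delta(\mathcal M)>n^\gamma k$.*

Hence, unless P = NP, no polynomial-time algorithm always returns an LMC with at most $n^\gamma q_\varepsilon(\mathcal M)$ states that is related to $\mathcal M$ by one of $\simeq_\delta$, $\sim^*_\delta$, $\sim_\delta$, $\approx^w_\delta$ and $\approx^b_\delta$.

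The LMC we construct carries a position on a discrete torus. The position is shifted in each of constantly many rounds and is observed at the end. Storing it only up to a small box saves a polynomial factor in size. This is sound if the paths that meet at a point agree on how the boxes are aligned.

A satisfying assignment of a given formula identifies a small fraction of the transitions whose removal achieves this agreement. If there is no such assignment, many different shifts arrive at the same points. A small abstraction must confuse two of them, and these errors accumulate over the rounds.

### 4.1 The Construction

A *monotone circuit* consists of inputs and binary AND and OR gates. We count inputs as gates. The circuit *accepts* a set $U$ of inputs if its output gate $\mathit{out}$ is true when exactly the inputs in $U$ are true.

**Lemma 4.2.** *For every integer $c\ge1$, one can compute in polynomial time from a 3-CNF formula $\varphi$ with $N$ variables a monotone circuit with the following properties. If $\varphi$ is satisfiable, the circuit accepts a set of at most $N^4$ inputs. Otherwise, it accepts no set of at most $N^c$ inputs.*

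This lemma is only a tool, and we claim no novelty for it. Its proof combines the hashing idea of Marx [12] with expanders [9], in the spirit of Umans' use of dispersers [15].

**Parameters.** Fix the constants
$$r=\lceil2/\varepsilon\rceil,\qquad \ell=16r^2,\qquad H=\ell^2 .$$
Let $m=\lceil\log_2N\rceil$, and let $T=\mathbb Z_\ell^m$ be the set of *positions*. For $x\in\mathbb Z_\ell$, let $\langle x\rangle\le\ell/2$ be the cyclic distance of $x$ from $0$. For $d\in T$, put $\|d\|^2=\sum_i\langle d_i\rangle^2$.

Let $q$ be the least power of two with $q\ge rN^4|T|$. As $q$ is polynomial in $N$, we can apply Lemma 4.2 with a constant $c$ such that $N^c\ge rq^r$. Number the gates so that children precede their parents. Let $\mathcal Y$ be the family of nonempty sets of at most $r$ gates. A member of $\mathcal Y$ is *terminal* if it has fewer than $r$ elements and consists of inputs.

**Hash functions.** Identify the inputs with distinct elements of a field of characteristic two whose size is at least $q$ and polynomial in $N$. Let $Z$ be the set of polynomials of degree less than $2r$ over this field. For $z\in Z$, let $z(x)$ denote the first $\log_2q$ bits of the value of $z$ at $x$. For uniform $z$, the values at any $2r$ distinct inputs are independent and uniform. We identify $T$ with a subset of the $q$ possible values and put
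$$Z(t,Y)=\{z\in Z\mid z(x)=t\text{ for all }x\in Y\}$$
for $t\in T$ and terminal $Y$.

**Nodes.** Let $W=|T|^2|\mathcal Y|+m\ell$. Each word $\zeta\in Z^j$ with $0\le j\le H$ has the following nodes:

- a *corridor*, which is a sequence of $W|Z|^{H-j}$ nodes;
- if $j<H$, the *circuit nodes* $(\zeta,t,Y)$ for $t\in T$ and $Y\in\mathcal Y$;
- if $j=H$, the *test nodes* $(\zeta,i,v)$ for $1\le i\le m$ and $v\in\mathbb Z_\ell$, arranged in a cycle.

Every transition between nodes has a probability and a *shift* in $T$. The shift is $0$ unless stated otherwise.

- **(N1)** A corridor node moves to the next one. If $j<H$, the last one moves to $(\zeta,t,\{\mathit{out}\})$ with probability $1/|T|$ and shift $t$, for each $t\in T$. If $j=H$, it moves to a fixed test node of $\zeta$.
- **(N2)** If $|Y|=r$, then $(\zeta,t,Y)$ removes a uniformly chosen gate from $Y$.
- **(N3)** If $|Y|<r$ and $Y$ is not terminal, let $g$ be the highest-numbered non-input gate in $Y$. An OR gate $g$ is replaced by both of its children. An AND gate $g$ is replaced by one child, chosen uniformly.
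- **(N4)** If $Y$ is terminal, then $(\zeta,t,Y)$ moves to the first corridor node of $\zeta z$, for $z$ uniform in $Z(t,Y)$.
- **(N5)** A test node moves to the next test node with probability $\frac12$.

Rules (N2) and (N3) decrease $\sum_{g\in Y}3^{\mathrm{number}(g)}$. Thus every infinite path of nodes ends up in a test cycle.

**The LMC.** The states of $\mathcal M$ are the pairs $(b,p)$ of a node and a position, together with two states $\mathit{yes}$ and $\mathit{no}$ that move to each other. A transition from $b$ to $b'$ with shift $t$ takes $(b,p)$ to $(b',p+t)$. At a test node $b=(\zeta,i,v)$, the state $(b,p)$ moves to $\mathit{yes}$ with probability $\langle p_i-v\rangle/\ell$, and to $\mathit{no}$ with probability $\frac12-\langle p_i-v\rangle/\ell$.

The label of $(b,p)$ is $b$, and $\mathit{yes}$ and $\mathit{no}$ have labels of their own. This needs $O(\log n)$ atomic propositions. The initial state is the first corridor node of the empty word, with position $0$. The LMC is stutter-free and can be constructed in polynomial time. We set
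$$k=(2H+4)\,W|Z|^H\,r^m .$$

### 4.2 Small Quotients and Large Abstractions

**Lemma 4.3.** *If $\varphi$ is satisfiable, then $q_\varepsilon(\mathcal M)\le k$.*

The reason is that a set $Y$ containing a true gate still contains one after (N3), and does so after (N2) with probability at least $1-1/r$.

Now let $\varphi$ be unsatisfiable and $\delta<1/8$. Let $\mathcal N$ be any LMC, and let $R$ be a $\delta$-bisimulation, a weak $\delta$-bisimulation or a branching $\delta$-bisimulation on $\mathcal M\oplus\mathcal N$ that relates the initial states.

A triple $(b,p,p')$ is *merged* if some state of $\mathcal N$ is related to both $(b,p)$ and $(b,p')$. We allow $p=p'$. A transition from $b$ to $b'$ with shift $t$ *keeps* the triple if $(b',p+t,p'+t)$ is merged.

**Lemma 4.4.** *Let $(b,p,p')$ be merged.*

1. *The node transitions from $b$ that do not keep the triple have total probability at most $3\delta<\frac12$.*
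2. *$\langle p_i-p'_i\rangle<\ell/4$ for all $i$.*

The relation may disregard far more transitions than the quotient of Lemma 4.3 does. The next lemma shows that this does not help it to keep the shifts apart. Its covering argument is modeled on set cover reductions [7].

**Lemma 4.5.** *Let $((\zeta,t,\{\mathit{out}\}),p,p')$ be merged. Then, for at least $|Z|/8$ values of $z$, the triple $(b,p,p')$ is merged at every corridor node $b$ of $\zeta z$.*

Let $\mathrm{err}(\zeta)$ be the largest value of $\|p-p'\|^2$ over the merged triples at the last corridor node of $\zeta$, or $-\infty$ if there is none. Call $\zeta$ *wide* if each of its corridor nodes is the label of at least $K=(2r)^m/32$ states of $\mathcal N$.

**Lemma 4.6.** *Let $|\zeta|<H$ and $\mathrm{err}(\zeta)\ge0$. For at least $|Z|/32$ values of $z$, the word $\zeta z$ is wide or satisfies $\mathrm{err}(\zeta z)\ge\mathrm{err}(\zeta)+m/2$.*

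*Proof of Theorem 4.1.* Lemma 4.3 covers satisfiable $\varphi$. For unsatisfiable $\varphi$, suppose that $|\mathcal N|\le64^{-H}KW|Z|^H$. Each wide word of length $j$ accounts for at least $KW|Z|^{H-j}$ states of $\mathcal N$, and different words account for different states. So at most a fraction $64^{-H}$ of the words of each length is wide.

Let $\alpha_j$ be the fraction of $\zeta\in Z^j$ with $\mathrm{err}(\zeta)\ge jm/2$. The initial states are related, so $\alpha_0=1$ by Lemma 4.4(1). Lemma 4.6 gives
$$\alpha_{j+1}\ge\alpha_j/32-64^{-H}.$$
By induction, $\alpha_j\ge64^{-j}$ for all $j\le H$. Hence some word has $\mathrm{err}(\zeta)\ge Hm/2=m\ell^2/2$. This contradicts Lemma 4.4(2), which implies $\mathrm{err}(\zeta)<m\ell^2/16$.

We conclude that
$$|\mathcal N|>64^{-H}KW|Z|^H=\frac{2^m}{32\cdot64^H(2H+4)}\;k\;\ge\;\sqrt N\,k$$
for large $N$. Since $n\le N^{c'}$ for a constant $c'$ that depends only on $\varepsilon$, the theorem holds with $\gamma=1/(2c')$. ∎

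## 5 Weak ε-Bisimulation

The relation $\sim_\varepsilon$ is decidable in polynomial time [5], while $\simeq_\varepsilon$, $\sim^*_\varepsilon$ and $\approx^b_\varepsilon$ are NP-complete [14]. Weak $\varepsilon$-bisimilarity differs from both groups.

**Theorem 5.1.** *Deciding $s\approx^w_\varepsilon t$ is coNP-complete. It is coNP-hard for every fixed rational $\varepsilon\in(0,\frac14)$.*

The hardness comes from sets $A$ that contain states with the same label as $s$. A path can visit several such states before it leaves $L(s)$, so $\Pr_s(L(s)\,\mathsf U\,A)$ is not additive in $A$. This suffices to express the size of a cut in a graph.

## 6 Conclusion and Future Work

Unless P = NP, efficient quotienting must either multiply the tolerance by a factor linear in the optimal number of classes, or achieve almost no reduction on some highly reducible inputs. Allowing arbitrary abstractions does not restore approximability: a polynomial gap in size remains for every constant ratio of tolerances. Guarantees for practical algorithms therefore need assumptions on the input beyond the existence of a small quotient.

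The exponent in Theorem 4.1 is small and depends on $\varepsilon$, and we do not know its true value. The theorem also does not cover abstractions that are judged by the bisimilarity distance or by trace probabilities. Whether these admit better approximation algorithms remains open.

## A Proofs of Section 3

*Proof of Proposition 3.1.* For a partition $\Pi$, define the pseudometric
$$d_\Pi(s,t)=\tfrac12\sum_{B\in\Pi}|P(s)(B)-P(t)(B)|.$$
It equals the largest difference in the probabilities of moving to a union of blocks. Start with the partition by labels. Join two states of the same block if $d_\Pi(s,t)\le\varepsilon$, and split each block into its connected components. Repeat until nothing changes.

Let $R$ be a transitive $\varepsilon$-bisimulation with $k$ classes. If $R$ refines $\Pi$, then each class of $R$ is a clique and is not split. So $R$ refines the final partition, which therefore has at most $k$ blocks. A shortest path inside a final block visits each class of $R$ at most twice. Hence the block has diameter at most $(2k-1)\varepsilon$. ∎

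*Proof of Theorem 3.2.* For every $\theta>0$ it is NP-hard to distinguish graphs with chromatic number $\chi\le N^\theta$ from graphs with $\chi\ge N^{1-\theta}$ [16]. Take $\theta=2/r$, so that $\chi^r\le N^2$ or $\chi^r\ge N^{r-2}$. We have $N^r\le n=O(N^r)$. Thus $k\le n^\gamma$ and $N^{r-2}\ge n^{1-\gamma}$.

It suffices to study $\mathcal M_0$. An $\varepsilon$-perturbed bisimulation on $\mathcal M_0$ yields one on $\mathcal M$ with twice as many classes. For $\delta<1$, a transitive $\delta$-bisimulation on $\mathcal M$ restricts to one on $\mathcal M_0$, because related states have related primed copies.

**Few colors.** Fix a proper coloring with $\chi\le N^\theta$ colors. Identify lists with the same sequence of colors, and probes with the same color and index. Give $C(e,w,j)$ the type $\tau=1$ if $w$ has the color of $v_e$, and $\tau=0$ otherwise. Identify counters with the same type and the same *block* $\lfloor(j+\tau)/2\rfloor$.

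In the probabilities of moving to $f$ and $g$, replace $j$ by the mean of the values in its block. This changes each distribution by at most $\varepsilon$ in $L_1$-distance. The equivalence is now a bisimulation:

- The map $j\mapsto\min\{j+2,\ell\}$ sends each block into a block of the same type.
- Equally colored vertices give the same type. For type $1$ we have $w\ne u_e$, so $h_e(w)$ lies in the block $\{1,2\}$. For type $0$ we have $w\ne v_e$, so $h_e(w)$ lies in the block $\{0,1\}$. Hence equivalent probes have equivalent successors.
- Equivalent lists have equivalent successors by definition.

There are at most $(\ell+2)+2m\chi+r\chi^r+4=\ell+O(N^3)$ classes. Therefore $q_\varepsilon(\mathcal M)\le3\ell=k$.

**Many colors.** Let $R$ be a transitive $\delta$-bisimulation on $\mathcal M_0$ with $\delta<k\varepsilon/3=\ell\varepsilon\le\frac13$. Each list, probe and counter has at most one successor of each label. So if two such states are related, their equally labeled successors of probability $\frac12$ are related.

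Write $w\equiv w'$ if $D(w,1)$ and $D(w',1)$ are related. Suppose that $u_e\equiv v_e$. Following the probes shows that $C(e,u_e,0)$ is related to both $C(e,v_e,0)$ and $C(e,v_e,2)$, so these two are related. Following the counters relates $C(e,v_e,j)$ to $C(e,v_e,j+2)$ for every even $j<\ell$. By transitivity, $C(e,v_e,0)$ is related to $C(e,v_e,\ell)$. But their probabilities of moving to $g$ differ by $\ell\varepsilon>\delta$, a contradiction.

Thus $\equiv$ is a proper coloring. Related lists of length $r$ are componentwise $\equiv$-equivalent, so $R$ has at least $\chi^r\ge n^{1-\gamma}$ classes. ∎

## B Proofs of Section 4

*Proof of Lemma 4.2.* Let $Q=N^c$. We use the expanders of [9, Theorem 1.3] with $\alpha=1$ and error $\frac12$. They give a polynomial-time computable map $\Gamma\colon\{0,1\}^N\times[D]\to I$ with
$$2\le D=O((N\log Q)^2),\qquad |I|\le D^2(Q+1)^2,$$
such that any $j\le Q+1$ strings have at least $jD/2\ge j$ neighbors in total. For a string $w$ of length at most $N$, let $\Gamma(w)$ be the set of neighbors of $w$ padded with zeros. The inputs of the circuit are the elements of $I$. We allow the constants $0$ and $1$ for now.

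A family of wires $\beta=(\beta_{i,b})_{i\le j,\,b\in\{0,1\}}$ *spells* $w\in\{0,1\}^j$ if $\beta_{i,b}$ is true exactly when $w_i=b$. By pushing negations to the inputs, we obtain polynomial-size monotone circuits $E_{j,d,x}(\beta)$ that test whether $x$ is the $d$-th neighbor of the spelled string. Put
$$\mathrm{Check}_j(\beta)=\bigwedge_{d\in[D]}\ \bigvee_{x\in I}\bigl(x\wedge E_{j,d,x}(\beta)\bigr).$$
If $\beta$ spells $w$, then $\mathrm{Check}_j(\beta)$ is true on the input set $U$ iff $\Gamma(w)\subseteq U$.

Choose a prime $p>2N^2Q^2$ of polynomial magnitude. For $\lambda\in\mathbb F_p$, let $h_\lambda(w)=\sum_iw_i\lambda^{i-1}$. For each $\lambda$ we build a circuit that processes prefixes of assignments, using hash values $v\in\mathbb F_p$ as their names. Let $A_{0,v}$ be true iff $v=0$. For $1\le j\le N$, write $v_b=v-b\lambda^{j-1}$ and define
$$
\begin{aligned}
B_{j,v,j,b}&=A_{j-1,v_b},\\
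B_{j,v,i,b}&=\bigvee_{b'\in\{0,1\}}\bigl(A_{j-1,v_{b'}}\wedge B_{j-1,v_{b'},i,b}\bigr)\qquad(i<j),\\
A_{j,v}&=(B_{j,v,j,0}\vee B_{j,v,j,1})\wedge\mathrm{Check}_j(B_{j,v}).
\end{aligned}
$$
Here $B_{j,v}$ denotes the family $(B_{j,v,i,b})_{i,b}$. The output for $\lambda$ is $\bigvee_v(A_{N,v}\wedge\varphi(B_{N,v}))$, where each literal of $\varphi$ is replaced by its wire. The final circuit is the conjunction of these outputs over all $\lambda$.

Suppose that $w$ satisfies $\varphi$. Let $U$ be the union of $\Gamma(w')$ over the nonempty prefixes $w'$ of $w$. For every $\lambda$ and $v=h_\lambda(w_1\dots w_j)$, induction and monotonicity show that $A_{j,v}$ and all $B_{j,v,i,w_i}$ are true. So $U$ is accepted, and $|U|\le ND<N^4$.

Conversely, let $|U|\le Q$. Let $V_0$ consist of the empty string, and put
$$X_j=V_{j-1}\cdot\{0,1\},\qquad V_j=\{w\in X_j\mid\Gamma(w)\subseteq U\}.$$
By expansion, $|V_j|\le Q$ and hence $|X_j|\le2Q$. Two distinct strings of equal length collide under $h_\lambda$ for fewer than $N$ values of $\lambda$. So at most $N\binom{2Q}2N<p$ values of $\lambda$ cause a collision in some $X_j$. Fix a $\lambda$ that causes none.

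Induction on $j$ now gives the following. If $v=h_\lambda(w)$ for some $w\in X_j$, then $B_{j,v}$ spells $w$, and $A_{j,v}$ is true iff $w\in V_j$. For all other $v$, these wires are false. Indeed, $A_{j-1,v_b}$ is true iff some string in $X_j$ that ends in $b$ has hash value $v$, and at most one string in $X_j$ has this value. Thus, if $U$ is accepted, some string in $V_N$ satisfies $\varphi$.

Finally, replace the constant $1$ by a fresh input, and the constant $0$ by the conjunction of $Q+1$ further fresh inputs. This adds one input to the accepted set in the satisfiable case. On sets of at most $Q$ inputs, it can only decrease the output. ∎

*Proof of Lemma 4.3.* Let $U$ be an accepted set with $|U|\le N^4$, and evaluate all gates on $U$. If exactly one element of $T$ occurs among the values $z(x)$ with $x\in U$, call it $\tau(z)$. Otherwise put $\tau(z)=0$.

For $\zeta=z_1\dots z_j$, let $o(\zeta)=\sum_i\tau(z_i)$. The corridor and test nodes of $\zeta$ get the *offset* $o(\zeta)$. A circuit node $(\zeta,t,Y)$ gets the offset $o(\zeta)+t$ if $Y$ contains a true gate, and has no offset otherwise. A transition from $b$ to $b'$ with shift $t$ is *aligned* if both nodes have offsets and $o(b')=o(b)+t$.

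At a node with an offset, the node transitions that are not aligned have total probability at most $1/r$:

- Under (N1), (N3) and (N5), all transitions are aligned. This uses that $\mathit{out}$ is true, that a true OR gate has a true child, and that both children of a true AND gate are true.
- Under (N2), at most one of the $r$ removals leaves no true gate.
- Under (N4), $Y$ meets $U$, so $t$ occurs among the values $z(x)$ with $x\in U$. Then $\tau(z)\ne t$ requires $z(x)\in T$ for some $x\in U\setminus Y$. By independence, this has probability at most $N^4|T|/q\le1/r$.

Partition $T$ into $r^m$ boxes, each a product of intervals of length $\ell/r$. At a node $b$ with an offset, identify $(b,p)$ and $(b,p')$ if $p-o(b)$ and $p'-o(b)$ lie in the same box. All other states form singleton classes.

We perturb $\mathcal M$ as follows. At corridor and circuit nodes with an offset, condition on taking an aligned transition. At test nodes, compute the probabilities of $\mathit{yes}$ and $\mathit{no}$ from a fixed representative of the class. Either change has $L_1$-distance at most $2/r\le\varepsilon$. Aligned transitions preserve $p-o(b)$, so the equivalence is a bisimulation of the perturbed LMC.

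There are $(H+1)W|Z|^H$ corridor nodes and at most $W|Z|^H$ test nodes, each contributing $r^m$ classes. The circuit nodes contribute at most $H|Z|^H|T|^2|\mathcal Y|\le HW|Z|^H$ classes. Together with $\mathit{yes}$ and $\mathit{no}$, this gives at most $k$ classes. ∎

*Proof of Lemma 4.4.* For a state $y$ of $\mathcal N$, define a subdistribution $E_y$ on the states of $\mathcal N$, depending on the type of $R$:

- for a $\delta$-bisimulation, $E_y=P(y)$;
- for a weak one, $E_y$ is the distribution of the first state outside $L(y)$;
- for a branching one, $E_y$ is the distribution of the first state outside $[y]_R$.

Let $s$ be a state of $\mathcal M$ related to $y$, and let $A$ be a set of successors of $s$. Since $\mathcal M$ is stutter-free, $R(A)$ is disjoint from $L(s)=L(y)$. In each of the three cases, the definition therefore yields
$$E_y(R(A))\ge P(s)(A)-\delta. \tag{$*$}$$
In the branching case, we apply the definition to the union of classes $R(A)$.

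(1) Let $y$ be related to $(b,p)$ and $(b,p')$. Let $\beta$ be the total probability of the node transitions that do not keep the triple. Let $A$ and $A'$ be the successors of $(b,p)$ and $(b,p')$ under these transitions. Let $A''$ consist of the other successors of $(b,p)$.

No state of $\mathcal N$ lies in two of $R(A)$, $R(A')$ and $R(A'')$. For the first two sets, such a state would show that one of the chosen transitions keeps the triple. The states in the third set have different labels from those in the first two. By $(*)$,
$$1\ge2(\beta-\delta)+(1-\beta-\delta),$$
so $\beta\le3\delta$.

(2) By (1), every merged triple is kept by some transition. Transitions preserve $p-p'$, so we may assume that $b$ is a test node. Transitions of type (N5) have probability $\frac12$ and keep every merged triple. We may thus assume that $b=(\zeta,i,p_i)$.

Now $(b,p)$ moves to $\mathit{no}$ with probability $\frac12$, while $(b,p')$ moves elsewhere with probability $\frac12+\langle p_i-p'_i\rangle/\ell$. The images of these two sets of successors under $R$ have different labels. By $(*)$, we get $\langle p_i-p'_i\rangle/\ell\le2\delta<\frac14$. ∎

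*Proof of Lemma 4.5.* Let $\mathcal F$ be the family of terminal sets $Y$ for which $((\zeta,t,Y),p,p')$ is merged. We first show that every set $U$ of inputs that meets all members of $\mathcal F$ is accepted.

Suppose that $U$ is rejected. Starting from $\{\mathit{out}\}$, we follow transitions that keep the triple and lead to sets of false gates. Such transitions exist by Lemma 4.4(1):

- Under (N2), some transition keeps the triple, and any removal leaves only false gates.
- A false OR gate has two false children, and its only transition keeps the triple.
- A false AND gate has a false child. The corresponding transition has probability at least $\frac12$ and so keeps the triple.

The path ends in a member of $\mathcal F$ that is disjoint from $U$. This proves the claim.

Take a maximal pairwise disjoint subfamily $Y_1,\dots,Y_J$ of $\mathcal F$. Its union meets every member of $\mathcal F$ and is therefore accepted. By Lemma 4.2, the union has more than $rq^r$ elements, so $J\ge q^r$.

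Let $Z'$ be the set of $z$ for which $(b,p,p')$ is merged at the first corridor node $b$ of $\zeta z$. By Lemma 4.4(1), $Z'$ contains at least half of each $Z(t,Y_i)$. For uniform $z\in Z$, consider
$$F=\frac1J\sum_{i=1}^Jq^{|Y_i|}\,\mathbf 1_{Z(t,Y_i)} .$$
The summands have mean $1$ and variance at most $q^r$. They are pairwise independent, since the $Y_i$ are disjoint and have fewer than $r$ elements. Hence $\mathbb E[F^2]\le1+q^r/J\le2$. By Cauchy–Schwarz,
$$\tfrac12\le\mathbb E[F\,\mathbf 1_{Z'}]\le\sqrt{2\,|Z'|/|Z|},$$
so $|Z'|\ge|Z|/8$. Transitions within a corridor have probability $1$ and keep the triple. ∎

*Proof of Lemma 4.6.* Let $p,p'$ attain $\mathrm{err}(\zeta)$. Call $(t,z)\in T\times Z$ *good* if $(b,p+t,p'+t)$ is merged at every corridor node $b$ of $\zeta z$. By Lemma 4.4(1), at least half of the transitions that leave the corridor of $\zeta$ keep the triple. By Lemma 4.5, at least $1/16$ of all pairs are good. Hence at least $|Z|/32$ values of $z$ lie in at least $|T|/32$ good pairs.

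Fix such a $z$, and suppose that $\zeta z$ is not wide. Then some corridor node $b$ of $\zeta z$ is the label of fewer than $K$ states of $\mathcal N$. One of these states is related to both $(b,p+t)$ and $(b,p'+t)$ for more than
$$|T|/(32K)=(8r)^m$$
values of $t$. At most $2^m\ell^{m/2}=(8r)^m$ positions differ from a given one in fewer than $m/2$ coordinates. So two of these values, $t$ and $t'$, differ in at least $m/2$ coordinates.

The four states at $b$ with positions $p+t$, $p'+t$, $p+t'$ and $p'+t'$ are related to a common state of $\mathcal N$. With $d=p-p'$ and $e=t-t'$, each of $d$, $d+e$ and $d-e$ is thus the difference of a merged triple at $b$.

By Lemma 4.4(2), these differences have integer representatives $u,u^+,u^-$ with all entries in $(-\ell/4,\ell/4)$. The entries of $u^++u^--2u$ are multiples of $\ell$ of absolute value less than $\ell$, so they vanish. The parallelogram law gives
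$$\|u^+\|^2+\|u^-\|^2=2\|u\|^2+2\|u^+-u\|^2\ge2\|u\|^2+m,$$
because $u^+-u$ is nonzero in at least $m/2$ coordinates. One of $d+e$ and $d-e$ therefore has squared norm at least $\mathrm{err}(\zeta)+m/2$. The corresponding triple is kept up to the end of the corridor. ∎

## C Proofs of Section 5

*Proof of Theorem 5.1.* **Membership.** Start with the relation $R$ of all equally labeled pairs. Whenever a pair violates the defining inequality for some set $A$, remove it and its reverse. The inequality is monotone in $R$, so every weak $\varepsilon$-bisimulation remains contained in $R$. When no removal is possible, $R$ is itself a weak $\varepsilon$-bisimulation.

Thus $s\not\approx^w_\varepsilon t$ iff some sequence of at most $|S|^2$ removals deletes $(s,t)$. The pairs and their sets $A$ form a certificate, which is checked by solving linear systems.

**Hardness.** Let $(V,E)$ be a simple graph with $m$ edges and no isolated vertices, and let $1\le K\le m$. It is NP-complete to decide whether some $I\subseteq V$ has $\mathrm{cut}(I)>K$ [8]. Put $\pi_i=\deg(i)/(2m)\le\frac12$, and define $\beta\in(0,\varepsilon)$ by
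$$\beta+(1-\beta)\,\frac{\varepsilon K}{2m}=\varepsilon .$$

The LMC has equally labeled states $s$, $t$, $x_i$ and $y_i$ for $i\in V$. Let $L$ be the set of these states. It also has absorbing states $b_s$, $b_t$ and $z_i$, each with a label of its own. The transitions are as follows:

- $s$ moves to $b_s$ with probability $\beta$, and to $x_i$ with probability $(1-\beta)\pi_i$.
- $t$ moves to $b_t$ with probability $\beta$, and to $y_i$ with probability $(1-\beta)\pi_i$.
- $x_i$ moves to $z_i$ with probability $1-\varepsilon$, and to $y_j$ with probability $\varepsilon/\deg(i)$ for each neighbor $j$ of $i$.
- $y_i$ moves to $z_i$.

Both $s$ and $t$ reach $z_i$ with probability $(1-\beta)\pi_i$. For $A_I=\{b_s\}\cup\{x_i,y_i,z_i\mid i\in I\}$ we have
$$\Pr\nolimits_s(L\,\mathsf U\,A_I)=(1-\beta)\pi(I)+\beta+(1-\beta)\,\frac{\varepsilon\,\mathrm{cut}(I)}{2m}. \tag{$**$}$$
We show that $s\approx^w_\varepsilon t$ iff every cut has at most $K$ edges.

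Let $R$ be a weak $\varepsilon$-bisimulation containing $(s,t)$. Taking $A=\{z_i\}$ shows that every state related to $x_i$ or $y_i$ reaches $z_i$ with probability at least $1-2\varepsilon>\frac12$. Such a state is neither $t$ nor a state $y_j$ with $j\ne i$. Hence $\Pr_t(L\,\mathsf U\,R(A_I))\le(1-\beta)\pi(I)$. Comparing with $(**)$ gives $\mathrm{cut}(I)\le K$.

Conversely, suppose that every cut has at most $K$ edges. Let $R$ be the reflexive and symmetric closure of $\{(s,t)\}\cup\{(x_i,y_i)\mid i\in V\}$. The defining inequality is trivial for identical states. It is also trivial if $A$ contains one of the two related states, since its right-hand side is then at least $1$. Two cases remain.

For $x_i$ and $y_i$, the inequality holds in both directions. The state $y_i$ moves to $z_i$ surely, and $x_i$ does so with probability $1-\varepsilon$.

For $s$ and $t$, let $I$ be the set of $i$ for which $A$ meets $\{x_i,y_i,z_i\}$. Every path from $s$ or $t$ that ends in some $z_i$ with $i\in I$ meets $R(A)$. So both states satisfy $L\,\mathsf U\,R(A)$ with probability at least $(1-\beta)\pi(I)$. On the other hand, $(**)$ gives
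$$\Pr\nolimits_s(L\,\mathsf U\,A)\le\Pr\nolimits_s(L\,\mathsf U\,A_I)\le(1-\beta)\pi(I)+\varepsilon,$$
and $\Pr_t(L\,\mathsf U\,A)\le(1-\beta)\pi(I)+\beta$ with $\beta<\varepsilon$. Thus $R$ is a weak $\varepsilon$-bisimulation. ∎
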